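# Code distance does not limit quantum sensing: the universal protection–sensitivity trade-off and its exact optimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen et al. proved a trade-off $d\cdot\mathcal F=O(n^2)$ between code distance and quantum Fisher information (QFI) for three families of codes, and asked whether it is universal once trivial examples are excluded. The answer depends on what is protected. For the code distance the trade-off is false. Every $n$-qubit state, after arbitrarily weak constant depolarization, has exactly the local marginals of a code with constant rate and linear distance. Such codes come arbitrarily close to the maximal QFI of any local Hamiltonian. For the number of errors that the QFI itself survives, the trade-off holds for every probe and every local Hamiltonian. For a uniform field we find it exactly: the largest QFI that survives any $t$ erasures is $n^2/\big(1+\sqrt{t(n-1)/(n-t)}\big)^2$. Exact codes reach this value, while stabilizer probes miss it by a factor approaching four. We also construct asymmetric stabilizer codes that saturate the scaling for every local Hamiltonian, with any signal distance and linear complementary distance.

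---

A sensor made of $n$ independent qubits has a QFI of order $n$. Entanglement can raise this to order $n^2$, the Heisenberg limit [1], but weak local noise usually removes the gain [2,3]. Quantum error correction (QEC) can restore it when the noise differs suitably from the signal [4]. This raises the question of what the parameters of a code, taken alone, allow for sensing.

Chen et al. [5] proved $d\cdot\mathcal F=O(n^2)$ for non-degenerate codes, quantum low-density parity-check (QLDPC) codes and generalized Shor codes. They then reached Heisenberg scaling with asymmetric codes, which have constant distance along the signal. A GHZ state placed beside an unrelated code violates their bound trivially. They conjectured that every nontrivial scheme obeys it in some form, and asked for a proof or a genuine counterexample. Later work found related obstructions for stabilizer codes [6,7] and obtained superlinear QFI by measuring only some checks [8]. A separate line of work protects the QFI directly, using metrological codes [9], symmetric states [10], classical codes [11] or approximate covariant codes [12].

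We give both a counterexample and a proof. The counterexample follows from a general fact: a large code distance places almost no restriction on few-body correlations. Codes with linear distance in all directions can therefore nearly attain the maximal QFI, so asymmetry is not needed for Heisenberg scaling. The trade-off becomes universal when the code distance is replaced by the number of errors needed to destroy the sensitivity.

We then find the optimal probes. For a uniform field we determine the exact optimum, including its constant. For a general local signal we reach the optimal scaling with explicit asymmetric codes, over the whole range of distances.

## I. Results

### A. Settings

We use the model of Ref. [5]. A probe $\rho$ evolves as $\rho_\theta=e^{-i\theta H}\rho e^{i\theta H}$ under a *local Hamiltonian*

$$H=\sum_{j=1}^m H_j=\sum_P\alpha_PP .$$

Each $H_j$ is traceless, has norm at most one and acts on at most $K=O(1)$ qubits. Each qubit lies in at most $K$ terms, and $\|H\|=\Theta(n)$. The second sum runs over distinct Pauli strings $P$, of weight $|P|\le K$. We write $\lambda=\sum_P|\alpha_P|$, so that $\|H\|\le\lambda\le4^Km=O(n)$.

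The QFI is normalized to equal the variance of $H$ on pure states. For a family $\omega_\theta$ with value $\omega$ and derivative $\dot\omega$ at $\theta=0$, it is

$$\mathcal F=\sup_{A=A^\dagger}\big[\operatorname{tr}\dot\omega A-\operatorname{tr}\omega A^2\big].\tag{1}$$

Its maximum over probes is $\mathcal F_{\max}=(E_{\max}-E_{\min})^2/4\ge\|H\|^2/4$, where $E_{\max}$ and $E_{\min}$ are the extreme eigenvalues of $H$.

A code with projector $\Pi$ has distance at least $d$ if $\Pi Q\Pi\propto\Pi$ for all Pauli strings with $|Q|<d$. It encodes $k$ qubits if it has dimension $2^k$. A family is *good* if $k,d=\Theta(n)$. Code states are pure.

### B. Code distance does not limit sensitivity

Let $\mathcal D_p$ be the channel that replaces a qubit by the maximally mixed state with probability $p$.

**Theorem 1 (Codes with prescribed marginals).** *Let $\sigma$ be any $n$-qubit state, let $0<p\le1/2$, and put $\rho=\mathcal D_p^{\otimes n}(\sigma)$. Suppose the integers $k\ge1$ and $2\le d\le n$ satisfy*

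$$pn\ \ge\ 3k+24\,d\ln\frac{13n}{pd}.\tag{2}$$

*Then there is a code on $n$ qubits, encoding $k$ qubits, such that*

$$\Pi Q\Pi=\operatorname{tr}(\rho Q)\,\Pi\qquad\text{for all Pauli strings with }|Q|<d .$$

*In particular, its distance is at least $d$, and every code state agrees with $\rho$ on every set of fewer than $d$ qubits.*

Both conclusions are exact. The variance of a local Hamiltonian depends only on $2K$-qubit marginals, so taking $\sigma$ to be the optimal probe gives the following.

**Corollary 1.** *For every local Hamiltonian and every $\varepsilon>0$, there are good codes all of whose states have $\mathcal F\ge(1-\varepsilon)\mathcal F_{\max}$. For any prescribed $k,d=o(n)$, there are codes with $\mathcal F\ge(1-o(1))\mathcal F_{\max}$.*

Thus $d\cdot\mathcal F=\Theta(n^3)$ is attainable, which is the largest conceivable order.

These codes are not the trivial example in disguise. Take $H=\sum_iZ_i$, let $\sigma$ be the GHZ state and let $d\ge3$. Every code state then has

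$$\mathcal F=n+n(n-1)(1-p)^2,$$

together with three further properties.

1. The marginal on fewer than $d$ qubits depends only on their number, so no subset of qubits is singled out as the sensor.
2. Every pair $Z_i,Z_j$ has covariance $(1-p)^2$, so the state does not factorize across any cut.
3. Every marginal on fewer than $d$ qubits has full rank. A state with a GHZ factor has a rank-deficient marginal of constant size, even after a constant-depth unitary circuit.

A weaker violation can be read off from Ouyang's permutation-invariant codes [13], which have distance $\sqrt n$ and variance $\Theta(n^2)$ for a transverse uniform field. The proof of Theorem 1 builds on the convexity method of Knill, Laflamme and Viola [14], which produces codes without prescribing their marginals. The set of attainable marginals is a joint higher-rank numerical range [15], whose geometry has recently been studied in Ref. [16].

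### C. The universal trade-off

The distance of a code protects its logical information, but need not protect its QFI. We therefore measure the latter kind of protection directly. The probe may now be mixed and may be entangled with noiseless ancillas.

For a set $J$ of Pauli components of $H$, let $\mathcal T_J$ be the channel that applies each $P\in J$ independently with probability $1/2$. These errors lie purely along the signal.

**Definition 1.** The QFI that survives $t$ erasures, and the QFI that survives $r$ signal-direction errors, are

$$\mathcal F_t=\min_{|S|\le t}\mathcal F(\operatorname{tr}_S\rho_\theta),\qquad \mathcal F^{\rm sig}_r=\min_{|J|\le r}\mathcal F\big(\mathcal T_J(\rho_\theta)\big).$$

For $0<\eta<1$ and $\mathcal F>0$, the *sensing distance* $d_\eta$ is the least $r$ with $\mathcal F_r^{\rm sig}<\eta\mathcal F$.

Any fixed channel acting on $t$ qubits leaves a QFI of at least $\mathcal F_t$. In particular, $\mathcal F_{Kr}\le\mathcal F_r^{\rm sig}$. The sensing distance behaves as Ref. [5] requires of a nontriviality condition. It equals one for a large GHZ state beside a non-degenerate code, and it is about $(1-\eta)q$ for the Shor state of $q$ GHZ blocks.

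Define

$$\Phi(m,r)=\frac{m^2}{\Big(1+\sqrt{r(m-1)/(m-r)}\Big)^2}.$$

**Theorem 2 (Universal trade-off).** *For every probe and every local Hamiltonian,*

$$\mathcal F_r^{\rm sig}\le\frac{\lambda^2}{(1+\sqrt r)^2}\quad(r\ge0),\qquad\quad \mathcal F_{Kr}\le\Phi(m,r)\quad(1\le r<m).$$

*Consequently*

$$d_\eta\cdot\mathcal F\le\lambda^2/\eta=O(n^2).$$

This is the conjectured bound. It needs no code structure, and the terms of $H$ need not commute. The reason it holds is that a rescaled random sample of $r$ terms imitates $H$ up to a mean-square error $O(n^2/r)$, and errors on those terms erase whatever the sample imitates. By Theorem 2, the codes of Corollary 1 have constant sensing distance despite their linear code distance.

For one-body signals under independent loss at rate $t/n$, the order $n^2/t$ is known [2,3]. Fisher-information bounds for a fixed number of erasures also appear in the theory of covariant codes [17]. The next theorem gives the exact optimum.

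**Theorem 3 (Exact optimum).** *Let $H=\sum_iZ_i$. There is a constant $c>0$ such that the following hold for large $n$.*

1. *For $1\le t\le n-2$, the maximum of $\mathcal F_t$ over all probes with noiseless ancillas is $\Phi(n,t)$.*
2. *For $1\le t\le c\sqrt{n/\ln n}$, this value is attained without ancillas by every state of a code with $k\ge t$ and $d\ge t+2$. For fixed $t$ the code can be taken good.*
3. *For $1\le t\le cn$, there is a code with $k,d\ge cn$ all of whose states have $\mathcal F_t\ge\Phi(n,t)-8n^2e^{-\sqrt t/8}$.*
4. *Every stabilizer state, and every state of a stabilizer code with $d\ge3$, has $\mathcal F_t\le n^2/(4t)$ for $t\ge1$.*

Parts 2 and 3 together show that ancilla-free code states attain $(1-o(1))\Phi(n,t)$ uniformly for $t\le cn$. When $1\ll t\ll n$ we have $\Phi(n,t)\sim n^2/t$, so stabilizer probes lose an asymptotic factor of at least four.

The function $\Phi$ is the Hodges–Lehmann minimax risk for estimating a population total from a sample drawn without replacement [18]. We borrow their shrinkage estimator and their least favourable prior.

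### D. Optimal asymmetric codes

The concatenated codes of Ref. [5] have signal distance $d_{\rm sig}=O(\sqrt n)$ and complementary distance $d_{\rm comp}=O(n/d_{\rm sig})$. Neither restriction is necessary.

Fix a good family of CSS QLDPC codes whose consecutive lengths have bounded ratio, such as quantum Tanner codes [19]. Include the trivial code of length one.

**Theorem 4 (Optimal asymmetric codes).** *For every local Hamiltonian there is a constant $c>0$ with the following property. For each length $q\le cn$ in the family, there is an $n$-qubit stabilizer code with $k=\Theta(q)$ such that:*

1. *Its signal-aligned logical operators have minimum weight $\Theta(q)$, and all other logical operators have weight $\Theta(n)$.*
2. *It contains a state with $\mathcal F=\Theta(n^2/q)$ and $\mathcal F_t=\Theta(n^2/q)$ for all $t\le k/2$.*
3. *Its checks have weight $O(n/q)$. This order is necessary for any stabilizer code with this QFI and distance greater than $K$.*
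4. *The state can be prepared by a constant-depth adaptive Clifford circuit with $O(n)$ ancillas.*

By part 2, the scaling in Theorem 2 is tight for every local Hamiltonian and every level of protection, when $\eta$ is a small enough constant. Table I compares the constructions.

| Construction | $d_{\rm sig}$ | $d_{\rm comp}$ | QFI |
|---|---|---|---|
| Asymmetric QLDPC [5] | $\Theta(1)$ | $\Theta(n)$ | $\Theta(n^2)$ |
| Concatenated [5] | $\Theta(q)$, $q\le\sqrt n$ | $O(n/q)$ | $\Theta(n^2/q)$ |
| Theorem 4 | $\Theta(q)$, $q\le cn$ | $\Theta(n)$ | $\Theta(n^2/q)$ |
| Corollary 1 | $\Theta(n)$ | $\Theta(n)$ | $\ge(1-\varepsilon)\mathcal F_{\max}$ |

**Table I.** Code distances and noiseless QFI for an arbitrary local Hamiltonian.

## II. Discussion

Protecting logical information and protecting Fisher information are different tasks. The first is compatible with nearly maximal sensitivity. The second obeys a universal trade-off, which we have determined exactly for a uniform field and up to constants in general.

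Our results concern the QFI of one round of sensing. When $d>K$, the compression of $H$ to the code space is a scalar, so the readout must precede full recovery. There is thus no conflict with the no-go results for continuously corrected sensors [4].

Three questions remain open. Theorem 1 is an existence result, with no efficient encoder or decoder. We do not know whether the logarithm in Eq. (2) is needed. Finally, for $t\gg\sqrt{n/\ln n}$ we determine the ancilla-free optimum only asymptotically, and only up to $t=cn$.

## References

1. V. Giovannetti, S. Lloyd and L. Maccone, Phys. Rev. Lett. **96**, 010401 (2006).
2. B. M. Escher, R. L. de Matos Filho and L. Davidovich, Nat. Phys. **7**, 406 (2011).
3. R. Demkowicz-Dobrzański, J. Kołodyński and M. Guţă, Nat. Commun. **3**, 1063 (2012).
4. S. Zhou, M. Zhang, J. Preskill and L. Jiang, Nat. Commun. **9**, 78 (2018).
5. J. Chen, R. Luo, Z. Du, Y. Yan, Y. Zhou and X. Ma, arXiv:2512.20426.
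6. L. O. Conlon et al., arXiv:2608.00171.
7. C. Cedillo Vayson de Pradenne, I. Kannan, H. Putterman and J. Cotler, arXiv:2607.27342.
8. Y. Chen, Z. Wang and S. Zhou, arXiv:2605.08341.
9. P. Faist, M. P. Woods, V. V. Albert, J. M. Renes, J. Eisert and J. Preskill, arXiv:2207.13707.
10. Y. Ouyang, N. Shettell and D. Markham, arXiv:1908.02378.
11. Y. Ouyang and N. Rengaswamy, arXiv:2007.02859.
12. C.-J. Lin, Z.-W. Liu, V. V. Albert and A. V. Gorshkov, arXiv:2409.20561.
13. Y. Ouyang, Phys. Rev. A **90**, 062317 (2014).
14. E. Knill, R. Laflamme and L. Viola, Phys. Rev. Lett. **84**, 2525 (2000).
15. C.-K. Li and Y.-T. Poon, J. Operator Theory **66**, 335 (2011).
16. A. Gupta, B. Sun, X. He and B. Zeng, arXiv:2604.21800; B. Sun, N. Cao, Y. T. Poon and B. Zeng, arXiv:2610.01992.
17. Y. Yang, Y. Mo, J. M. Renes, G. Chiribella and M. P. Woods, arXiv:2007.09154.
18. J. L. Hodges and E. L. Lehmann, Ann. Math. Stat. **21**, 182 (1950).
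19. A. Leverrier and G. Zémor, *Quantum Tanner codes*, FOCS 2022. Good QLDPC codes were first obtained by P. Panteleev and G. Kalachev, STOC 2022.
20. G. Szegő, *Orthogonal Polynomials*, 4th ed. (AMS, 1975).

## III. Methods

### A. Construction of codes with prescribed marginals

Put $\ell=d-1$. Let $\mathcal P$ be the set of non-identity Pauli strings of weight at most $\ell$, and define

$$D=|\mathcal P|+1\le(3en/\ell)^\ell,\qquad \zeta=\Big(\frac{p\ell}{8en}\Big)^{\ell},\qquad\kappa=e^{-pn/4}.$$

We first surround the target marginals by those of highly mixed states. We then replace the mixed states by pure states that no low-weight operator connects. Finally we superpose the pure states so as to hit the target exactly. Two lemmas, proved in Appendix A, supply the first two steps.

**Lemma 1.** *For each $P\in\mathcal P$ there are states $\omega_{P,\pm}$ with $\|\omega_{P,\pm}\|\le\kappa$ and*

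$$\operatorname{tr}(\omega_{P,\pm}Q)=\operatorname{tr}(\rho Q)\pm\zeta\,\delta_{PQ}\qquad\text{for all }Q\in\mathcal P .$$

**Lemma 2.** *Let $\omega$ be a state with $\|\omega\|\le\kappa$, and let $W$ be a subspace of dimension at most $R$, where $R\ge D$. Suppose $\epsilon=\sqrt{2R\kappa}<1$. Then some unit vector $v\perp W$ satisfies $|\langle v|Q|v\rangle-\operatorname{tr}\omega Q|\le3\epsilon$ for all $Q\in\mathcal P$.*

Take $R=2^{k+1}D^2$. Appendix A shows that Eq. (2) implies

$$3\epsilon D<\zeta.\tag{3}$$

Choose vectors $v_{a,P,\pm}$ one at a time, for $a=1,\dots,2^k$ and $P\in\mathcal P$. At each step apply Lemma 2 to $\omega_{P,\pm}$, with $W$ spanned by all $Qv'$, where $v'$ is an earlier vector and $Q\in\mathcal P\cup\{I\}$. This space has dimension at most $R$. Any two distinct chosen vectors then obey

$$\langle v|Q|v'\rangle=0\qquad(Q\in\mathcal P\cup\{I\}).\tag{4}$$

Fix $a$, and define $x_{P,\pm}\in\mathbb R^{\mathcal P}$ by $(x_{P,\pm})_Q=\langle v_{a,P,\pm}|Q|v_{a,P,\pm}\rangle-\operatorname{tr}\rho Q$. We claim that the convex hull of these points contains zero.

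Given any $y\ne0$, choose $P$ with $|y_P|=\|y\|_\infty$ and choose the sign to match $y_P$. Then

$$y\cdot x_{P,\pm}\ge\|y\|_\infty(\zeta-3\epsilon D)>0 .$$

No hyperplane can therefore separate the points from zero, which proves the claim. Let $\pi_{a,P,\pm}$ be convex weights representing zero, and set

$$|\psi_a\rangle=\sum_{P,\pm}\sqrt{\pi_{a,P,\pm}}\;|v_{a,P,\pm}\rangle .$$

By Eq. (4), $\langle\psi_a|Q|\psi_b\rangle=\delta_{ab}\operatorname{tr}\rho Q$ for all $Q\in\mathcal P\cup\{I\}$. The span of the $\psi_a$ is the code of Theorem 1.

### B. Construction of asymmetric codes

We first isolate a one-body part of the signal. The following lemma is proved in Appendix D.

**Lemma 3.** *There are a constant $h_0>0$, a set $U_0$ of $N=\Omega(n)$ qubits and a product $\phi$ of Pauli eigenstates such that, for every $U\subseteq U_0$,*

$$\langle\phi_{U^c}|H|\phi_{U^c}\rangle=\text{const}+\sum_{u\in U}\vec h_u\cdot\vec\sigma_u .$$

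*After single-qubit Clifford changes of basis, $h_u^z\ge h_0$ for all $u\in U_0$.*

Take an outer CSS code of length $q\le N/2$, with $k$ logical qubits and distance $\delta$. Put $L=\lfloor N/q\rfloor\ge2$, and let $U\subseteq U_0$ consist of $q$ blocks of $L$ qubits. The stabilizer has four kinds of generators:

- single-qubit checks that fix $\phi$ outside $U$;
- a chain of $ZZ$ checks within each block;
- the outer $Z$ checks, using one qubit per block;
- the outer $X$ checks, using whole blocks.

A logical operator is *signal-aligned* if it is equivalent to a product of operators $Z_u$ with $u\in U$. Since $h_u^z\neq0$, each such $Z_u$ equals a Pauli component of $H$ up to a sign and stabilizers.

Let $C\subseteq\mathbb F_2^q$ be the kernel of the outer $Z$ checks, so that $\dim C\ge k$. The probe is

$$|\psi\rangle=|C|^{-1/2}\sum_{x\in C}|x_1\rangle^{\otimes L}\cdots|x_q\rangle^{\otimes L}\otimes|\phi_{U^c}\rangle .\tag{5}$$

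Inner repetition codes were used for erasure-robust probes in Ref. [11], and block constructions for general local signals in Ref. [5].

---

# Supplementary Material

## Appendix A: Proof of Theorem 1 and Corollary 1

Let $\mathcal R_S$ be the channel that replaces the qubits in $S$ by maximally mixed ones.

**Proof of Lemma 1.** Let $s$ be a power of two with $2/p\le s<4/p$. We use Varshamov's greedy argument to choose $g_1,\dots,g_n\in\mathbb F_s^r$, any $\ell$ of which are linearly independent. Each new vector must avoid at most

$$V=\sum_{i<\ell}\binom ni(s-1)^i\le s^{\ell-1}(en/\ell)^\ell$$

points. The least $r$ with $s^r>V$ therefore suffices, and it satisfies

$$s^{-r}\ge\frac1{sV}\ge\Big(\frac{p\ell}{4en}\Big)^\ell=2^\ell\zeta .$$

For uniform $y\in\mathbb F_s^r$, let $S(y)=\{i:y\cdot g_i=0\}$ and $\tau=\mathbb E_y\mathcal R_{S(y)}(\sigma)$. Any $\ell$ of the events $i\in S(y)$ are independent, each with probability $1/s$. Hence

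$$\operatorname{tr}\tau Q=(1-1/s)^{|Q|}\operatorname{tr}\sigma Q\qquad(Q\in\mathcal P).$$

The choice $y=0$ replaces every qubit, so $\tau\ge2^\ell\zeta\,I/2^n$.

Define $p'$ by $(1-p')(1-1/s)=1-p$. Then $p/2\le p'\le1/2$. Set

$$\omega_{P,\pm}=\mathcal D_{p'}^{\otimes n}\Big(\tau\pm\zeta(1-p')^{-|P|}\,P/2^n\Big).$$

The argument of the channel is a state, because $(1-p')^{-|P|}\le2^\ell$. The channel multiplies the expectation of $Q$ by $(1-p')^{|Q|}$, which gives the stated expectations.

Finally, $\mathcal D_{p'}^{\otimes n}$ is the average of $\mathcal R_S$ over sets $S$ that contain each qubit independently with probability $p'$. Any output state of $\mathcal R_S$ has norm at most $2^{-|S|}$. Therefore $\|\omega_{P,\pm}\|\le(1-p'/2)^n\le\kappa$. ∎

**Proof of Lemma 2.** Write $\omega=\sum_i\omega_i|i\rangle\langle i|$, and let $u=\sum_i\sqrt{\omega_i}e^{i\varphi_i}|i\rangle$ with independent uniform phases. This is a unit vector with $\mathbb E|u\rangle\langle u|=\omega$. Let $\Pi_W$ project onto $W$. Then $\mathbb E\|\Pi_Wu\|^2\le R\kappa$, and

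$$\mathbb E\,|\langle u|Q|u\rangle-\operatorname{tr}\omega Q|^2=\sum_{i\ne j}\omega_i\omega_j|Q_{ij}|^2\le\kappa\sum_i\omega_i(Q^2)_{ii}=\kappa .$$

Some choice of phases therefore gives

$$\|\Pi_Wu\|^2+\sum_{Q\in\mathcal P}|\langle u|Q|u\rangle-\operatorname{tr}\omega Q|^2\le2R\kappa=\epsilon^2 .$$

Let $v$ be the normalized projection of $u$ onto $W^\perp$. Then $\big\||u\rangle\langle u|-|v\rangle\langle v|\big\|_1=2\|\Pi_Wu\|\le2\epsilon$, and the claim follows. ∎

**Proof of Eq. (3).** We have $3\epsilon D=6\cdot2^{k/2}D^2e^{-pn/8}$. Using $p\le1/2$ and $108e^3<13^3$,

$$\frac{6D^2}{\zeta}\le6\cdot18^\ell\Big(\frac{en}{p\ell}\Big)^{3\ell}<\Big(\frac{13n}{p\ell}\Big)^{3\ell}.$$

It thus suffices that $pn\ge4k\ln2+24\ell\ln(13n/p\ell)$. The right side increases with $\ell$ for $\ell\le n$, and $4\ln2<3$, so Eq. (2) implies this. Equation (3) also gives $\epsilon<1$. This completes the proof of Theorem 1. ∎

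**Proof of Corollary 1.** Let $\sigma$ be an equal superposition of eigenvectors with eigenvalues $E_{\max}$ and $E_{\min}$. Take $d>2K$, increasing $d$ if needed. Every code state then has $\mathcal F=\operatorname{Var}_\rho H$.

Depolarization changes the expectation of an operator of norm at most one on $j$ qubits by at most $2jp$. Hence $\langle H^2\rangle$ and $\langle H\rangle^2$ each change by at most $4Kpm^2$, and

$$\mathcal F\ge\mathcal F_{\max}-8Kpm^2=(1-O(p))\,\mathcal F_{\max}.$$

For constant $p$, Eq. (2) holds when $k/n$ and $d/n$ are small enough constants. For $k,d=o(n)$, it holds for large $n$ with $p=\sqrt{\max(k,d)/n}$. ∎

## Appendix B: Proof of the universal trade-off

The following lemma is a form of the purification bound [2,9]. We include a proof for completeness.

**Lemma 4.**

*(a) If a channel $\mathcal N$ and a Hermitian operator $G$ satisfy $\mathcal N([G,\rho])=0$, then $\mathcal F(\mathcal N(\rho_\theta))\le\operatorname{tr}\rho(H-G)^2$.*

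*(b) For a pure probe $\psi$, $\mathcal F(\operatorname{tr}_S\psi_\theta)$ is the squared norm of the projection of $-iH\psi$ onto*

$$\mathcal V=\{A\psi:\ A\text{ Hermitian on }S^c\},$$

*with respect to the real inner product $\operatorname{Re}\langle\cdot|\cdot\rangle$.*

*(c) If, in addition, the marginal of $\psi$ on $S$ has full rank, then*

$$\mathcal F(\operatorname{tr}_S\psi_\theta)=\min_{G\text{ Hermitian on }S}\|(H-G)\psi\|^2 .$$

**Proof.** (a) In Eq. (1), put $B=\mathcal N^\dagger(A)$. Then

$$\operatorname{tr}\dot\omega A=i\operatorname{tr}\rho[H-G,B]\le\operatorname{tr}\rho(H-G)^2+\operatorname{tr}\rho B^2 .$$

Kadison's inequality gives $\operatorname{tr}\rho B^2\le\operatorname{tr}\omega A^2$.

(b) The quantity maximized in Eq. (1) equals $2\operatorname{Re}\langle A\psi|{-iH\psi}\rangle-\|A\psi\|^2$.

(c) We show that $\mathcal V$ is the orthogonal complement of $\mathcal V'=\{iG\psi:G\text{ Hermitian on }S\}$. The two spaces are orthogonal because $AG$ is Hermitian.

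Write the Schmidt decomposition as $\psi=\sum_is_i|i\rangle|e_i\rangle$, where the $|i\rangle$ form a basis on $S$ and all $s_i>0$. Any vector can be written as $\chi=\sum_is_i|i\rangle|\chi_i\rangle$. It is orthogonal to $\mathcal V'$ exactly when the matrix $\langle e_j|\chi_i\rangle$ is Hermitian. In that case the map $e_i\mapsto\chi_i$ extends to a Hermitian operator $A$, and $\chi=A\psi$. The claim now follows from (b). ∎

**Proof of Theorem 2.** We use two ways of sampling a random operator $\hat G$.

*Signal-direction errors.* Draw $P_1,\dots,P_r$ independently, with probabilities $|\alpha_P|/\lambda$, and let $J$ be the set of strings drawn. Put

$$\hat G=\frac\lambda r\sum_i\operatorname{sgn}(\alpha_{P_i})P_i,\qquad\gamma=\frac1r,\qquad\Lambda=\lambda^2I .$$

Pauli channels commute with each other, and $\mathcal T_{\{P\}}([P,\rho])=0$. Hence $\mathcal T_J([\hat G,\rho])=0$.

*Erasures.* Draw a uniform set $J$ of $r$ of the $m$ terms, and let $S$ be the union of their supports, so that $|S|\le Kr$. Put

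$$\hat G=\frac mr\sum_{j\in J}H_j,\qquad\gamma=\frac{m-r}{r(m-1)},\qquad\Lambda=m\sum_jH_j^2\le m^2I .$$

Since $\hat G$ acts within $S$, we have $\operatorname{tr}_S[\hat G,\rho]=0$.

In both cases, expanding the square gives

$$\mathbb E\hat G=H,\qquad\mathbb E\hat G^2=H^2+\gamma(\Lambda-H^2).$$

Choose $\beta=1/(1+\sqrt\gamma)$, so that $(1-\beta)^2=\beta^2\gamma$. The $H^2$ terms then cancel, leaving the operator identity

$$\mathbb E(H-\beta\hat G)^2=(1-\beta)^2H^2+\beta^2\gamma(\Lambda-H^2)=\frac{\Lambda}{(1+\gamma^{-1/2})^2}.\tag{6}$$

Take the expectation in $\rho$, and apply Lemma 4(a) to a sample that is no worse than average. This proves both bounds for $r\ge1$. The case $r=0$ is $\mathcal F\le\|H\|^2\le\lambda^2$.

Finally, the definition of $d_\eta$ gives

$$\eta\mathcal F\le\mathcal F^{\rm sig}_{d_\eta-1}\le\frac{\lambda^2}{(1+\sqrt{d_\eta-1})^2}\le\frac{\lambda^2}{d_\eta}.\qquad∎$$

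## Appendix C: Proof of the exact optimum

The upper bound $\mathcal F_t\le\Phi(n,t)$ is Theorem 2 with $K=1$ and $m=n$. By monotonicity of the QFI, it suffices to consider erased sets with $|S|=t$.

### 1. Reduction to classical prediction

For a probability measure $\mu$ on $[-1,1]$, define

$$\omega_\mu=\int\mu(dx)\Big(\frac{I+xZ}2\Big)^{\otimes n}.$$

This is a distribution of exchangeable signs $z_1,\dots,z_n$. Let $\mathscr R(\mu)$ be the least mean-square error for predicting $\sum_iz_i$ from $t$ of the signs.

Suppose that $\mu$ is not concentrated on $\{\pm1\}$, and that a pure state $\psi$ has the same $(t+1)$-qubit marginals as $\omega_\mu$. For $G$ on $S$, the operator $(H-G)^2$ is a sum of operators on at most $t+1$ qubits. Since $\omega_\mu$ and $H$ are diagonal, dropping the off-diagonal part of $G$ cannot increase $\operatorname{tr}\omega_\mu(H-G)^2$. Lemma 4(c) therefore gives

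$$\mathcal F_t(\psi)=\mathscr R(\mu).\tag{7}$$

The marginals involved depend only on the first $t+1$ moments of $\mu$.

If $\mu$ is supported in $|x|\le1-p$, then $\omega_\mu=\mathcal D_p^{\otimes n}(\sigma)$ for some state $\sigma$, obtained by rescaling $x$. Theorem 1 then applies to $\omega_\mu$.

### 2. Part 1

Put $\gamma=(n-t)/(t(n-1))$. Let $\mu_a$ have density proportional to $(1-x^2)^{a-1}$, where

$$2a=\frac{nt\sqrt\gamma}{n-t-t\sqrt\gamma}.$$

The denominator is positive for $t\le n-2$, and

$$2a\ge\frac{nt\sqrt\gamma}{n-t}=\frac{n\sqrt t}{\sqrt{(n-t)(n-1)}}\ge\sqrt t .$$

Under this beta prior, an unobserved sign has conditional mean $\sum_{i\in S}z_i/(t+2a)$. The optimal predictor is thus

$$\frac{n+2a}{t+2a}\sum_{i\in S}z_i=\frac{n}{t(1+\sqrt\gamma)}\sum_{i\in S}z_i .$$

This is the operator $\beta\hat G$ of Eq. (6), with $\Lambda=n^2I$. By exchangeability its error is the same for every $S$, so Eq. (6) gives $\mathscr R(\mu_a)=\Phi(n,t)$. By Eq. (7), any purification of $\omega_{\mu_a}$ attains the bound.

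### 3. Part 2

Replace $\mu_a$ by its Gauss quadrature with $t+1$ nodes. This is a probability measure with the same moments up to degree $2t+1$. Its nodes $x_i$ are the zeros of the Gegenbauer polynomial $y=C_{t+1}^{(\nu)}$, where $\nu=a-1/2$ [20]. They are symmetric about zero. We claim that

$$|x_i|\le1-\frac1{50t}.\tag{8}$$

*The case $t\le35$.* The polynomial satisfies $(1-x^2)y''-2axy'+(t+1)(t+2a)y=0$. Evaluating at $x=1$ and using $2a\ge1$,

$$\sum_i\frac1{1-x_i}=\frac{y'(1)}{y(1)}=\frac{(t+1)(t+2a)}{2a}\le(t+1)^2\le50t .$$

Every summand is positive, so Eq. (8) follows.

*The case $t\ge36$.* The zeros are the eigenvalues of a symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $b_1,\dots,b_t$, where

$$4b_j^2=1-\frac{\nu(\nu-1)}{(j+\nu)(j+\nu-1)} .$$

Here $a\ge3$, so $\nu-1\ge a/2\ge\sqrt t/4$. It follows that $(\nu-1)/(t+\nu)\ge1/(5\sqrt t)$. Gershgorin's theorem gives $x_i^2\le\max_j4b_j^2\le1-1/(25t)$, which implies Eq. (8).

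Now apply Theorem 1 with $p=1/(50t)$, $k=t$ and $d=t+2$. Condition (2) follows from

$$\frac n{50t}\ge3t+24(t+2)\ln(650n),$$

which holds for $t\le c\sqrt{n/\ln n}$. For fixed $t$ the value of $p$ is constant, so $k,d=\Theta(n)$ is also allowed. Equation (7) gives $\mathcal F_t=\Phi(n,t)$ for every code state.

### 4. Part 3

The odd moments of $\mu_a$ vanish. Its even moments satisfy

$$\mathbb E\,x^{2j}=\prod_{i=1}^j\frac{2i-1}{2a+2i-1}\le\frac{(2j-1)!!}{(2a)^j}.$$

Thus $x$ is sub-Gaussian with variance parameter $1/(2a)$, and

$$\mu_a(|x|>1/2)\le2e^{-a/4}\le2e^{-\sqrt t/8}.$$

Let $\mu'$ be $\mu_a$ conditioned on $|x|\le1/2$. Its optimal predictor takes values in $[-n,n]$. Using that predictor under $\mu_a$ shows

$$\Phi(n,t)\le\mathscr R(\mu')+8n^2e^{-\sqrt t/8}.$$

Theorem 1 with $p=1/2$ gives a good code with the marginals of $\omega_{\mu'}$. For small enough $c$ its distance is at least $t+2$, and Eq. (7) applies.

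### 5. Part 4

For the states in question, all $\langle Z_i\rangle$ and $\langle Z_iZ_j\rangle$ lie in $\{0,\pm1\}$. Any two of the vectors $\psi,Z_1\psi,\dots,Z_n\psi$ are therefore orthogonal or equal up to sign. Grouping equal vectors gives

$$H\psi=w_0\psi+\sum_{j\ge1}w_jZ_{i_j}\psi ,$$

where the vectors on the right are orthonormal, $|w_1|\ge|w_2|\ge\cdots$ and $\sum_j|w_j|\le n$.

Erase the qubits $i_1,\dots,i_t$, or all the $i_j$ if there are fewer than $t$. Lemma 4(a), with $G=w_0+\sum_{j\le t}w_jZ_{i_j}$, gives

$$\mathcal F_t\le\sum_{j>t}w_j^2\le|w_t|\,(n-t|w_t|)\le\frac{n^2}{4t}.\qquad∎$$

## Appendix D: Distance, QFI and preparation of the asymmetric codes

**Proof of Lemma 3.** Choose each factor of $\phi$ uniformly from the six Pauli eigenstates. For a qubit $u$, take the sum of the terms $H_j$ that contain $u$, and take its expectation over all other qubits. This gives an operator $\text{const}+\vec h_u\cdot\vec\sigma_u$ with $|\vec h_u|\le K$.

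Over the choice of $\phi$, expectations of distinct Pauli strings have zero mean product. A string of weight $j$ has mean-square expectation $3^{-j}$. Hence

$$\mathbb E\sum_u|\vec h_u|^2\ge3^{-K}\sum_P\alpha_P^2\ge\frac{3^{-K}\lambda^2}{4^Km}=\Omega(n).$$

Fix a $\phi$ that attains at least this average. Since $|\vec h_u|\le K$, there are $\Omega(n)$ qubits on which some component of $\vec h_u$ has magnitude at least a constant $h_0>0$. A Clifford change of basis makes that component $h_u^z\ge h_0$.

Each qubit shares a term with fewer than $K^2$ others. A greedy choice therefore keeps a fraction $1/K^2$ of these qubits, no two of which lie in a common term. This set is $U_0$. ∎

We also need a bound in terms of check weight. It sharpens the QLDPC bound of Ref. [5] by making no assumption on qubit degrees. A closely related need for heavy checks was shown in Ref. [7].

**Lemma 5.** *If a stabilizer code has distance greater than $K$ and generators of weight at most $w$, then every code state has $\mathcal F=O(nw)$.*

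**Proof.** Write $\mathcal F=\sum_{P,P'}\alpha_P\alpha_{P'}\operatorname{Cov}(P,P')$, where each covariance has magnitude at most one. If $P$ commutes with all generators, then it is a stabilizer up to sign and its covariances vanish.

Otherwise, $P$ anticommutes with some generator $g$. Then $\operatorname{Cov}(P,P')=0$ unless $P'$ also anticommutes with $g$, in which case $P'$ meets the support of $g$. Such strings have total coefficient weight at most $wK4^K$. Hence $\mathcal F\le\lambda wK4^K$. ∎

**Proof of Theorem 4.** For the chosen outer family, $k,\delta=\Theta(q)$ and $L=\Theta(n/q)$.

*Distances.* Consider a nontrivial logical Pauli operator. It acts as a stabilizer outside $U$. The inner checks force its $X$ part to be constant on each block, which defines a word $x\in C$.

If $x$ is not an outer $X$ stabilizer, then $|x|\ge\delta$, and the operator has weight at least $\delta L=\Omega(n)$. Otherwise the operator is signal-aligned. The block parities of its $Z$ part then form a nontrivial outer logical operator, so its weight is at least $\delta$. It also has a representative of weight at most $q$. This proves part 1.

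*Surviving QFI.* Let $|S|\le t$, and let $T$ be the set of blocks that meet $S$. The subcode $C_T=\{x\in C:x|_T=0\}$ has dimension at least $k-t$. Choose a set $\mathcal I$ of $\dim C_T$ coordinates that are linearly independent as functionals on $C_T$.

Write $Z_a$ for $Z$ on one qubit of block $a$. In the state (5), the vectors $Z_a\psi$ with $a\in\mathcal I$ are orthonormal and orthogonal to $\psi$.

For each $a\in\mathcal I$, choose $x\in C_T$ with $x_a=1$, and let $X^x$ flip the corresponding blocks. This operator fixes $\psi$, anticommutes with $Z_a$ and avoids $S$. Block $a$ also avoids $S$. Thus $A_a=-iZ_aX^x$ is Hermitian on $S^c$, and $A_a\psi=-iZ_a\psi$.

Let $w_b\ge h_0L$ be the sum of $h_u^z$ over block $b$. The transverse fields in Lemma 3 do not contribute to $\langle Z_aH\rangle$, because they anticommute with an inner check. Each $\langle Z_aZ_b\rangle$ is $0$ or $1$. Therefore

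$$\operatorname{Re}\langle A_a\psi|{-iH\psi}\rangle=\sum_bw_b\langle Z_aZ_b\rangle\ge h_0L .$$

Lemma 4(b) and Bessel's inequality now give

$$\mathcal F\ge\mathcal F_t\ge(k-t)\,h_0^2L^2 ,$$

which is $\Omega(n^2/q)$ for $t\le k/2$.

*Check weight and upper bound.* The outer $X$ checks have weight $O(L)$, and all other checks have constant weight. If $\delta>K$, Lemma 5 gives $\mathcal F=O(nL)=O(n^2/q)$. If $\delta\le K$, then $q=O(1)$ and this bound is trivial. Lemma 5 also shows that checks of weight $\Omega(n/q)$ are necessary. This proves parts 2 and 3.

*Preparation.* Start with $|+\rangle$ on every qubit of $U$ and $\phi$ elsewhere. The $O(n)$ inner and outer $Z$ checks have bounded weight, and each qubit lies in a bounded number of them. They can therefore be measured in constant depth, with one ancilla per check.

Solve classically for a bit-flip pattern with the observed syndrome, and apply it. The result is the uniform superposition of all strings that satisfy the $Z$ checks, which is the state (5). This proves part 4. ∎
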